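\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{notation}[lemma]{Notation}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On unit ball graphs of diameter two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unit ball graph of a finite set in Euclidean space joins two points when their distance is at most one. We prove that for $n$ points in $\RR^3$ one can decide whether this graph has diameter at most two in deterministic time $O(n^{2-\eta})$, for an absolute constant $\eta>0$. This settles the case left undecided by Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng, who showed that such an algorithm for diameter three would refute the Orthogonal Vectors hypothesis. In the same time we find all vertices of eccentricity at most two. We also show that the square of a unit ball graph in $\RR^3$ has a biclique cover of truly subquadratic size.
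\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

A geometric intersection graph on $n$ vertices is described by $O(n)$ numbers, although it may have quadratically many edges. A basic question is whether its diameter can be found in \emph{truly subquadratic} time, that is in time $O(n^{2-\eta})$ for a fixed $\eta>0$. The answer depends on the shape of the objects, on the dimension, and on the value of the diameter itself. We consider congruent Euclidean balls, given by their centers.

\begin{definition}[Unit ball graph]
The unit ball graph $G(P)$ of a finite set $P\subseteq\RR^d$ has vertex set $P$, with $p$ and $q$ adjacent when $0<|p-q|\leq 1$. The problem \textsc{Diameter}-$k$ asks, given $P$, whether every two vertices of $G(P)$ are joined by a path with at most $k$ edges.
\end{definition}

Bringmann, Kisfaludi-Bak, K\"unnemann, Nusser and Parsaeian~\cite{bringmann} gave a conditional quadratic lower bound for computing the diameter of $G(P)$ in $\RR^3$, using graphs of unbounded diameter. Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng~\cite{chan25,chan26} then solved the planar problem and lowered the barrier in space to diameter three. Together with the classical case $k=1$ this gives the following picture.

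\begin{theorem}[\cite{chan25,chan26,ramos}]
\label{thm:known}
Let $P\subseteq\RR^d$ consist of $n$ points.
\begin{itemize}
\item[(a)] For $d=2$ the diameter of $G(P)$ can be computed in truly subquadratic time.
\item[(b)] For $d=3$ the problem \textsc{Diameter}-$1$ can be solved in time $O(n\log n)$.
\item[(c)] For $d=3$ the problem \textsc{Diameter}-$3$ has no truly subquadratic algorithm, unless the Orthogonal Vectors hypothesis fails.
\end{itemize}
\end{theorem}

For axis-parallel unit cubes in $\RR^3$ both thresholds two and three are shown to be tractable in~\cite{chan26}. For balls, the threshold between (b) and (c) has, as far as we know, remained open. Our main result decides it.

\begin{mainthm}
\label{thm:main}
There is an $\eta>0$ and a deterministic algorithm which, given a set $P$ of $n$ points in $\RR^3$, finds all vertices of eccentricity at most two in $G(P)$ in time $O(n^{2-\eta})$. In particular, \textsc{Diameter}-$2$ is truly subquadratic in $\RR^3$.
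\end{mainthm}

By part (c), one cannot expect to replace two by three. The constant $\eta$ produced by the proof is very small, and we do not compute it. The algorithm is given in Section~\ref{sect:algorithm}.

\smallskip
Two vertices are within two steps of each other exactly when they lie in a common ball of radius one centered in $P$. We will cut $P\times P$ into square blocks of polynomial size so that, for all but $O(n^{2-\eta})$ of these pairs, a single ball serves a whole row or column of the block. This has a purely combinatorial consequence.

\begin{mainthm}
\label{thm:cover}
There is an $\eta>0$ such that for every set $P$ of $n$ points in $\RR^3$ the set of ordered pairs at distance at most two in $G(P)$ is a union of products $U_i\times U_i'$ with $\sum_i(|U_i|+|U_i'|)=O(n^{2-\eta})$.
\end{mainthm}

The proof is in Section~\ref{sect:inversion}, after some sampling tools in Section~\ref{sect:sampling} and a study of partition trees in Section~\ref{sect:partitions}. Balls in $\RR^3$ lift to halfspaces in $\RR^4$, and Matou\v{s}ek's partitions for shallow halfspaces~\cite{matousekB} lead only to the exponent $2$. The gain comes from an interaction between the two sides of a block. The balls that cut one side almost always behave, on the other side, like spheres through a common point. An inversion then turns them into halfspaces in $\RR^3$.

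\smallskip
Since the gain is small, the algorithm can afford only $n^{\eps}$ time for each pair that it examines. A recent preprint~\cite{emst} computes Euclidean minimum spanning trees in $\RR^3$, and hence bichromatic closest pairs, in near-linear time. We need an emptiness test of this strength which applies to arbitrary halfspaces in $\RR^4$ and answers each query separately. We prove it in Section~\ref{sect:emptiness}, without using~\cite{emst}.

\begin{mainthm}
\label{thm:emptiness}
Let $\eps>0$. Given $m$ open or closed halfspaces and $n$ points in $\RR^4$, one can determine in deterministic time $O((m+n)^{1+\eps})$ which of the halfspaces contain at least one of the points.
\end{mainthm}

\begin{remark}
We work on the real RAM and make no assumption on general position or on the spread of the input. Equality of the radii is never used. The proofs of Theorems~\ref{thm:main} and~\ref{thm:cover} apply to the relation of lying in a common member of $\cB$, for any family $\cB$ of at most $n$ closed balls in $\RR^3$.
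\end{remark}

\section{Sampling preliminaries}
\label{sect:sampling}

\begin{notation}
An affine function $f$ on $\RR^d$ \emph{hits} a point $p$ if $f(p)<0$. It \emph{crosses} a set if its sign, taken in $\{-,0,+\}$, is not constant on that set. A \emph{range} in a finite set $S\subseteq\RR^d$ is the set of points of $S$ hit by some affine function.
\end{notation}

As $S$ is finite, closed halfspaces also cut out ranges. The \emph{lift} of $z\in\RR^3$ is $(z,|z|^2)\in\RR^4$. The function $r^2-|z-b|^2$ is affine in the lift of $z$, so a ball cuts out a range in any lifted set.

Points act on affine functions as linear forms, and vice versa. We will use the next two lemmas in both directions, so we state them for any real vector space $U$ of dimension at most five. The first one is the linear-time construction of approximations.

\begin{lemma}[\cite{chazellematousek}]
\label{lem:approx}
Fix $0<\delta\leq\frac12$. Given a family $S$ of $N$ linear forms on $U$, one can compute in deterministic time $O(N)$ a subfamily $R$ of size $\delta^{-O(1)}$ such that, for each $u\in U$, the proportions of $R$ and of $S$ which are negative at $u$ differ by at most $\delta$.
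\end{lemma}

We call $R$ a \emph{$\delta$-sample} of $S$. Let $E$ be a finite nonempty set of linear forms on $U$. A vector $v$ \emph{conforms} to $u$ on $E$ if for each $e\in E$ the number $e(v)$ is either zero or has the same sign as $e(u)$.

\begin{lemma}
\label{lem:conform}
There is a set $\cG(E)$ of $O(|E|^4)$ nonzero vectors such that every $u\in U$ is a positive combination of at most five members of $\cG(E)$, each conforming to $u$ on $E$.
\end{lemma}
\begin{proof}
Add a basis of $U^*$ to $E$. The vectors conforming to $u$ now form a pointed polyhedral cone. Each extreme ray of this cone lies on the common kernel of $\dim U-1$ independent forms. Let $\cG(E)$ contain two opposite vectors from every such line, and apply Carath\'eodory's theorem.
\end{proof}

We call these members the \emph{components} of $u$. If a form is negative at $u$, then it is negative at some component. Suppose that $E$ contains a $\delta$-sample $R$ of $S$, and that a proportion $\varphi$ of $R$ is negative at $u$. By conformity,
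\begin{equation}
\label{eq:components}
\text{at most $(\varphi+\delta)|S|$ forms of $S$ are negative at any one component of $u$.}
\end{equation}

\section{Some partitions in dimensions three and four}
\label{sect:partitions}

Put $\theta_3=\frac13$ and $\theta_4=\frac12$. Bounds of type (a) and (b) below are due to Matou\v{s}ek~\cite{matousekA,matousekB}. We need both for one partition, with no loss in the exponent $\theta_4$. The proof uses the reweighting method of~\cite{chazellewelzl,matousekA}.

\begin{proposition}
\label{prop:partition}
There is an absolute constant $0<\gamma<1$ such that the following holds for $d\in\{3,4\}$ and each sufficiently large fixed integer $g$. A set $S$ of $N$ points in $\RR^d$, with $g$ dividing $N$, can be split in time $O(N)$ into $g$ parts of equal size so that
\begin{itemize}
\item[(a)] every affine function crosses at most $g^{1-\gamma}$ parts,
\item[(b)] every range with at most $N/(6g)$ points meets $O(g^{\theta_d}\log g)$ parts, with an absolute implied constant.
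\end{itemize}
\end{proposition}
\begin{proof}
Let $m=\lfloor g^{c}\rfloor$ for a small absolute constant $c>0$. The partition theorem~\cite{matousekA} divides $S$, in linear time, into $O(m)$ classes of size $O(N/m)$ and encloses each class in a relatively open simplex, so that any affine function crosses $O(m^{1-1/d})$ of the simplices. Choose a set $\cH$ of $O(m)$ hyperplanes such that each of these simplices, and some open box containing $S$, is a union of relatively open faces of the arrangement of $\cH$. A function which crosses the face containing a point also crosses the simplex of that point's class. Hence the faces crossed by one function contain $O(Nm^{-1/4})$ points of $S$. We will make all but $g^{1/3}$ of the parts lie within a single face each, which gives (a).

Let $R$ be a $\frac1{6g}$-sample of $S$. Let $\cV$ consist of the members of $\cG(R)$ which hit at least one and at most $N/(2g)$ points of $S$. Then $|\cV|\leq g^{O(1)}$, and by \eqref{eq:components} each range in (b) is covered by the ranges of five members of $\cV$. So it suffices to prove (b) for these members. Perturb them, without changing their ranges, to put their zero hyperplanes in general position.

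We remove the parts one at a time. A member of $\cV$ has weight $2^k$ if its range meets $k$ of the parts removed so far. Suppose that $iN/g$ points remain, where $i\geq g^{1/3}$, and set $\rho=\lfloor c'i^{1-\theta_d}\rfloor$ for a small absolute constant $c'>0$. By the $\eps$-net theorem~\cite{hausslerwelzl} we can choose at most $\rho$ members of $\cV$ with the following property. If $\Pi$ is the polyhedron on which they are all nonnegative, then the members of $\cV$ hitting any given point of $\Pi$ carry a fraction $O(\log g/\rho)$ of the total weight. This choice is a problem of constant size. Since $\rho\leq i$, at least $iN/(2g)$ of the remaining points lie in $\Pi$.

For each face $\Delta$ inside the box, take the barycentric subdivision of $\Pi\cap\overline{\Delta}$. Its maximal simplices correspond to complete flags, which we count by their vertices. A vertex lying on no hyperplane of $\cH$ is a simple vertex of $\Pi$ and occurs for one face $\Delta$ only. By the upper bound theorem these vertices contribute $O(\rho^{d-2})$ flags altogether. Any other vertex belongs to the section of $\Pi\cap\overline{\Delta}$ by a hyperplane of $\cH$. That section has dimension at most three, and so has $O(\rho+m)$ vertices. Each of them lies on at most $d+|\cH|$ of our hyperplanes, hence in $m^{O(1)}$ flags. The total number of simplices is therefore
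$$O(\rho^{d-2})+m^{O(1)}\rho\ \leq\ O(\rho^{d-2})+g^{1/10}\rho\ \leq\ i/2,$$
when $c$ and $c'$ are small enough. Here we used $g^{1/10}\leq i^{3/10}$.

Thus, for some $\Delta$, one simplex of its subdivision contains $N/g$ of the remaining points of $\Delta$. These form the next part. A function hitting one of them hits a vertex of the simplex, and that vertex lies in $\Pi$. So the total weight grows by a factor $1+O(\log g/\rho)$.

The last parts, fewer than $g^{1/3}$, are chosen arbitrarily. Comparing the weight of one member of $\cV$ with the total weight, we see that its range meets at most
$$\log_2|\cV|+O(\log g)\sum_{i\leq g}i^{\theta_d-1}+g^{1/3}=O(g^{\theta_d}\log g)$$
parts.
\end{proof}

We now fix the constants for Sections~\ref{sect:partitions}--\ref{sect:algorithm}. Let $\sigma=\gamma^2/100$ and $\tau=\sigma/100$. Take $g$ so large that the bound in (b) is at most $\frac12g^{\theta_d+\tau}$ and that $g^\tau\geq2$. Let $n=g^h$.

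\begin{definition}
A \emph{$d$-tree} on a set in $\RR^d$, whose size is a power of $g$ not exceeding $n$, is obtained by applying Proposition~\ref{prop:partition} recursively down to some fixed depth. Its nodes are subsets. A range is \emph{dense} in a node if it contains more than a fraction $\frac1{6g}$ of it. A leaf which meets the range is \emph{heavy} for it if the range is dense in at least $\tau h$ proper ancestors of the leaf, and \emph{light} otherwise.
\end{definition}

\begin{lemma}
\label{lem:trees}
There is an $\eta_0>0$ such that in every $d$-tree with $\Lambda$ leaves
\begin{itemize}
\item[(a)] an affine function crosses at most $g^{(1-\gamma)j}$ nodes of depth $j$,
\item[(b)] a range has at most $n^{2\tau}\Lambda^{\theta_d}$ light leaves,
\item[(c)] for any family of ranges, only $O(n^{-\eta_0}\Lambda)$ leaves are heavy for some member and contained in no member.
\end{itemize}
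\end{lemma}
\begin{proof}
Part (a) holds because the parent of a crossed node is crossed.

For (b), let $\Lambda=g^k$. There are at most $2^k$ choices for the set of depths at which the range is dense along the path to a light leaf. At those depths the path has $g$ continuations, and at the others at most $\frac12g^{\theta_d+\tau}$. This gives at most $g^{\tau h}g^{(\theta_d+\tau)k}\leq n^{2\tau}\Lambda^{\theta_d}$ leaves.

For (c), choose an integer $\ell$ with $g^{-\gamma\ell}\leq\frac1{6g}$. Mark a node if it lies at least $\ell$ levels above the leaves and some member is dense in it. By (a), the function defining that member crosses at most a fraction $\frac1{6g}$ of the descendants $\ell$ levels below the node. Hence the member contains one of these descendants entirely.

Walk from the root to a uniformly random leaf. From a marked node, the walk enters a node contained in a member within $\ell$ steps with probability at least $g^{-\ell}$. A leaf counted in (c) has at least $\tau h-\ell$ marked ancestors. At least $\tau h/\ell-1$ of them have the same depth modulo $\ell$, and the walk misses its chance at each of those. So the probability of reaching such a leaf is at most
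$$\ell\,(1-g^{-\ell})^{\tau h/\ell-1}=O(n^{-\eta_0})$$
for a suitable $\eta_0>0$.
\end{proof}

\section{Inversion and Theorem~\ref{thm:cover}}
\label{sect:inversion}

Let $\cB$ be the family of closed balls of radius one centered in $P$. Add distinct dummy points to $P$, with no balls of their own, until $|P|=n=g^h$. This changes $n$ by a constant factor. We may assume that $n$ is large. A pair of points is \emph{covered} if some ball of $\cB$ contains both.

Let $\cT$ be a $4$-tree on the lift of $P$. We use three of its levels. Put
$$w=g^{\lceil\tau h\rceil}=\Theta(n^\tau),\qquad s=g^{\lceil\sigma h\rceil}=\Theta(n^\sigma),\qquad \Gamma=g^{\lceil5\sigma h/\gamma\rceil}=\Theta(n^{5\sigma/\gamma}).$$
Nodes of size $w$, $s$ and $n/\Gamma$ are called \emph{small}, \emph{medium} and \emph{large}. In each large node $L$ fix a point $o_L$. For a medium node $M$, the set $\cG(M)$ is defined by viewing the lifted points of $M$ as linear forms on the affine functions on $\RR^4$.

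\begin{definition}
A pair $(M,L)$ of a medium and a large node is \emph{regular} if $o_L\notin M$ and no member of $\cG(M)$ crosses $L$.
\end{definition}

The next lemma is the step which saves a dimension. Write $z^*=(z-o_L)/|z-o_L|^2$ for the inversion about $o_L$.

\begin{lemma}
\label{lem:inversion}
Let $(M,L)$ be regular, and let $B$ be a closed ball which meets $L$ without containing it. Then $(B\cap M)^*$ is a range in $M^*\subseteq\RR^3$.
\end{lemma}
\begin{proof}
Let $B=\{f\geq0\}$, with $f$ affine in the lift, and write $f=\sum\lambda_iv_i$ with components $v_i\in\cG(M)$ and $\lambda_i>0$. By conformity, every combination of the $v_i$ with strictly positive coefficients has the same sign as $f$ at each point of $M$.

Each $v_i$ has constant sign on $L$. Since $B$ misses a point of $L$, some $v_i$ is negative on $L$. Since $B$ contains a point of $L$, another one is positive on $L$. We can therefore choose strictly positive coefficients for which the combination $f'$ vanishes at $o_L$. Then
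$$f'(z)=\alpha|z-o_L|^2+\langle u,z-o_L\rangle=|z-o_L|^2\,\big(\alpha+\langle u,z^*\rangle\big)$$
for some $\alpha\in\RR$ and $u\in\RR^3$. A point $z\in M$ thus lies in $B$ exactly when $\alpha+\langle u,z^*\rangle\geq0$.
\end{proof}

If $o_L\notin M$, let $\cT(M,L)$ be a $3$-tree on $M^*$ with leaves of size $w$. We regard its nodes as subsets of $M$. If $o_L\in M$, let $\cT(M,L)$ be the subtree of $\cT$ between $M$ and its small descendants.

\begin{definition}[Blocks, easy and hard pairs]
A \emph{block} is a product $S'\times S$, where $S$ is a small node contained in a large node $L$, and $S'$ is a leaf of $\cT(M,L)$ for some medium node $M$. A pair $(p,q)\in S'\times S$ is \emph{easy} if some ball of $\cB$ contains $\{p\}\cup S$ or $S'\cup\{q\}$. Otherwise it is \emph{hard}.
\end{definition}

The $(n/w)^2$ blocks partition $P\times P$, and every easy pair is covered. The converse holds with few exceptions.

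\begin{proposition}
\label{prop:hard}
Only $O(n^{2-\eta_1})$ hard pairs are covered, where $\eta_1=\min\{\eta_0,\tau\}$.
\end{proposition}
\begin{proof}
Let $(p,q)$ be a hard pair contained in a ball $B\in\cB$, and let $p\in S'\subseteq M$ and $q\in S\subseteq L$ be as in the definition. No ball of $\cB$ containing $p$ contains $S$. No ball of $\cB$ containing $q$ contains $S'$, and so none contains $M$. In particular $B$ meets $L$ without containing it. At least one of five cases occurs, and we count the pairs in each.

\emph{Case 1.} The pair $(M,L)$ is not regular. For a fixed $M$, Lemma~\ref{lem:trees}(a) shows that the members of $\cG(M)$ cross $O(s^4\Gamma^{1-\gamma})=O(\Gamma/s)$ of the $\Gamma$ large nodes. This accounts for $O(n^2/s)$ pairs $(p,q)$. The condition $o_L\in M$ accounts for $ns$ more.

\emph{Case 2.} The node $S$ is heavy for $B$ in the tree $\cT$ truncated at the small nodes. Fix $p$ and apply Lemma~\ref{lem:trees}(c) to the balls containing $p$. There are $O(n^{1-\eta_0})$ choices for $q$.

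\emph{Case 3.} The node $M$ is heavy for $B$ in the tree $\cT$ truncated at the medium nodes. Fix $q$ and apply Lemma~\ref{lem:trees}(c) to the balls containing $q$. There are $O(n^{1-\eta_0})$ choices for $p$.

\emph{Case 4.} The pair $(M,L)$ is regular and $S'$ is heavy for $B$ in $\cT(M,L)$. Fix $q$ and $M$. By Lemma~\ref{lem:inversion}, the balls which contain $q$ but not $L$ define ranges for this tree. Lemma~\ref{lem:trees}(c) leaves $O(sn^{-\eta_0})$ choices for $p\in M$. Summing over $q$ and $M$ gives $O(n^{2-\eta_0})$ pairs.

\emph{Case 5.} The pair $(M,L)$ is regular, and $S$, $M$ and $S'$ are light for $B$ in their respective trees. Fix $B$, and choose first $S$, which determines $L$, then $M$, and then $S'$. By Lemmas~\ref{lem:trees}(b) and~\ref{lem:inversion} there are at most
\begin{equation}
\label{eq:count}
n^{2\tau}\Big(\frac nw\Big)^{1/2}\cdot n^{2\tau}\Big(\frac ns\Big)^{1/2}\cdot n^{2\tau}\Big(\frac sw\Big)^{1/3}\leq n^{1+6\tau}s^{-1/6}
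\end{equation}
choices. Each block has $w^2$ pairs, and $|\cB|\leq n$. The total is $O(n^{2+8\tau-\sigma/6})=O(n^{2-\tau})$.
\end{proof}

\begin{remark}
With the original tree $\cT$ in place of $\cT(M,L)$, the exponent $\frac13$ in \eqref{eq:count} would be $\frac12$. The factor $s^{-1/6}$, which pays for all the losses in Case 5, would then disappear.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The easy pairs of a block are a union of full rows and full columns, hence a union of two products of total size $O(w)$. Over all blocks this costs $O(n^2/w)$. Add each covered hard pair as a product of two singletons, apply Proposition~\ref{prop:hard}, and delete the dummy points.
\end{proof}

\section{The algorithm and Theorem~\ref{thm:main}}
\label{sect:algorithm}

Given a set of points and a set of closed balls in $\RR^3$, Theorem~\ref{thm:emptiness} tells us in near-linear time which balls contain at least one of the points, and which contain all of them. For this we lift the points. It also tells us which points lie in the union of the balls, since $r^2-|z-b|^2$ is affine in $(b,|b|^2-r^2)$ when $z$ is fixed. We use these three tests freely. With inputs of size $O(n)$ they cost $O(n^\eps)$ per object.

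\begin{proof}[Proof of Theorem~\ref{thm:main}]
We must find the original points $p$ such that $(p,q)$ is covered for every original point $q$. First build $\cT$ and all the trees $\cT(M,L)$, in time $O(\Gamma n\log n)$. Regularity is needed only in the analysis and is not tested.

For each small node $S$, find the balls containing $S$ and then the points $p$ in their union. This takes time $O(n^{2+\eps}/w)$ in total.

For each medium node $M$, find in the same way the points $q$ which lie in a ball containing $M$. Find also the family $\cB_M$ of balls which meet $M$ without containing it. This takes time $O(n^{2+\eps}/s)$, and Lemma~\ref{lem:trees}(a) gives
\begin{equation}
\label{eq:crossing}
\sum_M|\cB_M|\leq n(n/s)^{1-\gamma}\leq n^{2-\gamma}.
\end{equation}
For each large node $L$ and each leaf $S'$ of $\cT(M,L)$, select by direct inspection the balls of $\cB_M$ containing $S'$, and find the points $q\in L$ in their union. By \eqref{eq:crossing} the total time is
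$$O(n^\eps)\sum_{M,L,S'}\big(w|\cB_M|+|L|\big)=O\big(n^\eps(\Gamma s\,n^{2-\gamma}+n^2/w)\big).$$

We now know the easy rows and columns of every block. The hard pairs of original points in a block form a product $U\times U'$, and its two factors can be listed in time $O(w)$. If $U'$ is nonempty, give each $p\in U$ a pointer to it. After $O(n^2/w)$ steps we can enumerate the hard partners of any point with constant delay.

Fix an original point $p$, lying in the medium node $M$. A ball which covers a hard pair $(p,q)$ belongs to $\cB_M$. Test the hard partners of $p$, in batches of sizes $1,2,4,\ldots$, for membership in the union of the balls of $\cB_M$ containing $p$. Stop after the first batch with an uncovered partner. The point $p$ has eccentricity at most two exactly when there is no such batch. If $k_p$ of its hard partners are covered, then at most $2k_p+1$ partners are tested. By \eqref{eq:crossing} and Proposition~\ref{prop:hard}, the time for all $p$ is
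$$O\big(n^\eps(s\,n^{2-\gamma}\log n+n^{2-\eta_1})\big).$$

Finally, $\Gamma s=O(n^{\gamma/10})$ and $\eta_1\leq\tau<\gamma/2$. The number $\eta_1$ does not depend on $\eps$. Taking $\eps=\eta_1/2$ bounds every step by $O(n^{2-\eta_1/2})$.
\end{proof}

\section{Halfspaces in dimension four and Theorem~\ref{thm:emptiness}}
\label{sect:emptiness}

This section uses only Section~\ref{sect:sampling}. Let $V$ be the five-dimensional space of affine functions on $\RR^4$. The input consists of nonzero functions in $V$, called \emph{queries}, and of points, viewed as elements of $V^*$. We want to know which queries hit a point. A query is \emph{certified} once we have found a point that it hits.

Split the queries into ten groups by the position and sign of their first nonzero coordinate, and rescale them. Within a group we may then fix independent forms $\kappa,t\in V^*$ such that $\kappa(f)=1$ for every query $f$. Put $W=\ker\kappa\cap\ker t$, so that $\dim W=3$.

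\begin{definition}[Configuration]
A \emph{configuration} of length $J\geq1$ consists of disjoint nonempty sets of queries $Y_0,\ldots,Y_{J+1}$ and a form $x\in V^*$ such that
\begin{itemize}
\item $t(f)\leq t(f')$ whenever $f\in Y_i$, $f'\in Y_j$ and $i<j$,
\item $x$ is negative on $Y_1\cup\cdots\cup Y_J$ and nonnegative on $Y_0\cup Y_{J+1}$.
\end{itemize}
\end{definition}

Fix a configuration. Let $K_i\supseteq Y_i$ be the polytope in $\{\kappa=1\}$ defined by three conditions: $t$ lies between its minimum and maximum on $Y_i$; the form $x$ is nonpositive if $1\leq i\leq J$ and nonnegative otherwise; and the coordinates are bounded in absolute value by the largest absolute value of a coordinate of a query.

The form $x$ does not vanish on $W$. Otherwise it would be an affine function of $t$ on the queries, which its signs forbid. Hence $W_0=W\cap\ker x$ is a plane, and restricting a point $b$ to $W_0$ gives a vector $\omega(b)\in\RR^2$. Divide the points into five groups, one for $\omega(b)=0$ and one for each quadrant. Order each quadrant by angle, breaking ties arbitrarily, and order the remaining group arbitrarily. Within a group, $b_1<b_2<b_3$ implies
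\begin{equation}
\label{eq:between}
\omega(b_2)=\lambda\omega(b_1)+\mu\omega(b_3)\quad\text{for some }\lambda,\mu\geq0\text{, not both zero.}
\end{equation}

\begin{lemma}
\label{lem:alternation}
Let $b_1<b_2<b_3<b_4$ lie in one group. Suppose that, for $i=2,3$, each of $K_0$ and $K_{J+1}$ contains a function which hits $b_i$ but neither $b_{i-1}$ nor $b_{i+1}$. Then for at most one $j\in\{1,\ldots,J\}$ does $K_j$ contain functions $f,f'$ such that, among the four points, $f$ hits exactly $b_1,b_3$ and $f'$ hits exactly $b_2,b_4$.
\end{lemma}
\begin{proof}
By \eqref{eq:between} there are forms
$$E=b_2-\lambda b_1-\mu b_3,\qquad E'=b_3-\lambda'b_2-\mu'b_4$$
which vanish on $W_0$. On $W$ we thus have $E=\nu x$ and $E'=\nu'x$ for some numbers $\nu,\nu'$. The form $D=\nu E'-\nu'E$ vanishes on $W$, so on $\{\kappa=1\}$ it is an affine function of $t$. None of this depends on $j$.

Suppose that $f,f'\in K_j$ are as in the statement. Then $E(f)>0>E(f')$ and $E'(f')>0>E'(f)$. Take a convex combination $y$ of the two functions assumed for $b_2$, chosen so that $t(y)=t(f)$. It satisfies $E(y)<0$ and $x(y)\geq0\geq x(f)$. Since $y-f\in W$, we get $\nu\,x(y-f)=E(y-f)<0$, and therefore $\nu<0$. The same argument with $b_3$ and $f'$ gives $\nu'<0$.

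It follows that $D(f)>0>D(f')$. So $D$ is a nonconstant affine function of $t$ whose zero lies in the interior of the interval $t(K_j)$. These interiors are pairwise disjoint.
\end{proof}

The lemma lets us dismiss, for every point, one of the sets of a long configuration.

\begin{proposition}
\label{prop:prune}
For each $\eps>0$ there is a $J$ with the following property. Given a configuration of length $J$ with $m$ queries, and $n$ points, one can in time $O((m+n)n^\eps)$ certify some queries and give each point a label in $\{0,\ldots,J+1\}$, so that any uncertified query in $Y_i$ which hits a point also hits a point whose label is not $i$.
\end{proposition}
\begin{proof}
Treat the five groups separately. Choose an integer $r\geq 3$ and $0<\beta<1$ with $\log_r20+8\beta<\eps$, and put $\zeta=\beta/(3r^3)$ and $\delta=\zeta/168$. The constants $J$ and $N_0$ are chosen below. If $n\leq N_0$, test all queries directly and label the points arbitrarily. Otherwise we perform a round which labels at least half of the points, and repeat with the unlabelled ones.

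Build a tree on the ordered points by cutting every node with more than $N_0$ points into $r$ consecutive children, as equal as possible. Its depth $H$ is at most $\log_rn+1$.

Consider an internal node with $N$ points, and compute a $\delta$-sample $R$ of it. Apply Lemma~\ref{lem:conform} to $R$ together with the linear inequalities defining the cone over $K_i$. Keep the vectors which lie in that cone and hit no point of $R$, and rescale them into $K_i$. We get a set $\cG_i\subseteq K_i$ of size at most $Q$, where $Q$ depends only on $\delta$. Each member hits at most $\delta N$ points of the node. Each query in $Y_i$ that hits no point of $R$ is a positive combination of at most five members.

Call a point of the node \emph{guided} if it is hit by a member of $\cG_0$ and by a member of $\cG_{J+1}$. Fix two such members as its \emph{guides}. For $1\leq j\leq J$, greedily choose a maximal family of disjoint triples of guided points, where each triple comes from three different children and is hit entirely by one member of $\cG_j$. Let $Z_j$ be the union of these triples. By maximality, the guided points outside $Z_j$ which are hit by a given member of $\cG_j$ lie in at most two children.

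\begin{claim}
At most $C=30(2Q/\zeta)^6$ indices $j$ have $|Z_j|>\beta N$.
\end{claim}
\begin{proof}
For such an index, at least $\zeta N$ triples use the same three children. Sort them into bundles according to a member of $\cG_j$ hitting them, and discard the bundles with fewer than $\zeta N/(2Q)$ triples. At least $\zeta N/2$ triples remain.

Form a random triple as follows. Pick a bundle with probability proportional to its size. Then, independently in each of the three children, pick a uniformly random point of that bundle. Each coordinate is uniform on a set of at least $\zeta N/2$ points, and each outcome has probability at most $(2Q/(\zeta N))^3$. Attach seven functions to the triple: the function of its bundle and the six guides of its points.

Take two independent random triples. The probability that a function attached to one of them hits a point of the other is at most
$$2\cdot7\cdot3\cdot\frac{\delta N}{\zeta N/2}=\frac12.$$
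So there are at least $\frac12(\zeta N/(2Q))^6$ ordered sextuples for which this does not happen. In such a sextuple each of three children contains two distinct points, one from each triple. Hence some four of the points alternate between the triples. These four points satisfy the hypothesis of Lemma~\ref{lem:alternation}, and the two bundle functions serve as $f,f'$ for the index $j$. By that lemma, each of the $N^6$ sextuples arises for at most $\binom64=15$ indices. The claim follows.
\end{proof}

The number $C$ does not depend on $J$. Choose $J\geq C/\beta$, so that $\sum_j|Z_j|\leq2\beta JN$ at every internal node. There are $O(rn/N_0)$ internal nodes. Choose $N_0$ so large that their samples contain at most $n/4$ points altogether. These points stay unlabelled in this round.

Let $b$ be any other point. If $b$ is not guided at some node, give it a label $i\in\{0,J+1\}$ such that no member of $\cG_i$ hits it there. Then
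\begin{equation}
\label{eq:outer}
\text{a query in $Y_i$ which hits $b$ also hits a sample point of that node.}
\end{equation}
If $b$ is guided at all of its internal nodes, give it a label $j\in\{1,\ldots,J\}$ such that $b\in Z_j$ at no more than $8\beta H$ nodes, provided such a $j$ exists. The sum of $|Z_j|$ over all nodes and indices is at most $2\beta JHn$, so it fails to exist for at most $n/4$ points. Thus at least half of the points are labelled.

Next let each query $f\in Y_j$, for $1\leq j\leq J$, search the tree. At an internal node, if $f$ hits the sample then it is certified and stops. Otherwise it has at most five components in $\cG_j$. Call a child \emph{preferred} if it contains a guided point outside $Z_j$ hit by one of these components. There are at most ten preferred children, and they are read off a table of constant size. Follow all paths from the root with at most $8\beta H$ steps to children that are not preferred, and test all points in the leaves reached. If $f$ hits a point labelled $j$ in this round, then $f$ either stops earlier or reaches that point. In both cases it is certified. The number of nodes visited is $O(H\,20^Hr^{8\beta H})=O(n^\eps)$.

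This completes the round. Its cost is $O((m+n)n^\eps)$, and the costs of the rounds decrease geometrically. To check the result, suppose that $f\in Y_i$ hits some point and that every point it hits has label $i$. Among those points take one, $b$, that is labelled as late as possible. If $b$ is labelled in the final direct test, or if $1\leq i\leq J$, then $f$ is certified. Otherwise \eqref{eq:outer} gives a point hit by $f$ and labelled later than $b$, a contradiction.
\end{proof}

It remains to show that, once no configuration is left, the queries can be split without copying the points too often.

\begin{proof}[Proof of Theorem~\ref{thm:emptiness}]
We begin with open halfspaces. Let $J$ be as in Proposition~\ref{prop:prune}, and let $r_1,r_2$ be large constants chosen below. We describe a recursive call with $m$ queries and $n$ points. Whenever $m\leq r_2$ we finish by direct tests.

Compute a $\frac1{r_1}$-sample $R$ of the queries, viewed as forms on $V^*$. If some point is hit by more than a fraction $2/r_1$ of $R$, then it is hit by more than $m/r_1$ queries. Certify and delete these, update $m$, and start again. This happens $O(\log m)$ times.

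Afterwards, \eqref{eq:components} shows that every point is a positive combination of members $x\in\cG(R)$ which are negative on at most $3m/r_1$ queries. For each such member $x$, call the set of queries on which it is negative a \emph{cap}. There are at most $k=r_1^{O(1)}$ caps. A query in no cap hits no point and is deleted. The \emph{type} of a query is the set of caps containing it. Sort the queries by $t$ and cut them into at most $r_2$ consecutive \emph{intervals} of size at most $2m/r_2$. A \emph{class} is the nonempty set of all queries with a given type and interval.

Give each point a list of classes, initially containing all of them. Run through the constantly many configurations of length $J$ whose sets are classes and whose form defines a cap. For each one, apply Proposition~\ref{prop:prune} to the points whose lists contain all its $J+2$ classes. From the list of each such point delete the class named by its label. The proposition preserves the following property: an uncertified query which hits a point also hits a point that has its class on the list. At the end, no list contains all classes of one of these configurations.

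Fix a point, and call a type \emph{frequent} if at least $J+2$ classes on its list have this type. There are no three frequent types such that each includes a cap missing from the other two. Indeed, among the listed classes of these three types choose $Y_0$ in the earliest interval and $Y_{J+1}$ in the latest. One of the three types is that of neither class. It has at least $J$ listed classes in the intervals strictly between, and its own cap completes a configuration.

Order the caps uniformly at random. The \emph{part} of a cap consists of the queries for which it is the first cap containing them. All queries of one type lie in the same part. By the last paragraph, among any $i$ caps at most two belong to a frequent type that includes none of the other $i-1$. So the part of the $i$-th cap contains a frequent type with probability at most $2/i$. By trying all orders we find one in which the frequent types of a point occupy at most $2(1+\ln k)$ parts, on average over the points. The other classes on any list occupy at most $2^k(J+1)$ intervals.

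Recurse on each part, with the points that have a frequent type in it. Recurse also on each interval, with the points that list a class of infrequent type in it. A query hits a point exactly when it is certified in this call or in a recursive one.

Choose $r_1$, and then $r_2$, so that
$$2(1+\ln k)(3/r_1)^\eps\leq\tfrac14,\qquad 2^k(J+1)(2/r_2)^\eps\leq\tfrac14.$$
If the recursive calls have $m_i$ queries and $n_i$ points, then
$$\sum_i(m_i+n_i)m_i^\eps\leq\tfrac12(m+n)m^\eps.$$
The work within one call is $O((m+n)N^\eps)$, where $N$ is the size of the original input. The total is therefore $O(N^{1+2\eps})$, and $\eps$ was arbitrary.

A closed halfspace $\{f\leq0\}$ is handled by the query $f-\xi$, with $\xi$ a positive infinitesimal. Every number compared by the algorithm is a rational function of bounded degree in the input, so the comparisons can be made symbolically in constant time.
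\end{proof}

\section{Closing remarks}
\label{sect:closing}

The weakest estimate in the proof of Theorem~\ref{thm:main} is Lemma~\ref{lem:trees}(c), which gains only a factor $1-g^{-\ell}$ in $\ell$ levels. A substantially better exponent seems to require a different treatment of dense ranges.

\begin{problem}
Can \textsc{Diameter}-$2$ for unit ball graphs in $\RR^3$ be solved in time $O(n^{1.9})$? What is the best exponent in Theorem~\ref{thm:cover}?
\end{problem}

Our algorithm abandons a vertex as soon as it finds an uncovered partner. Counting the easy pairs gives the number of pairs at distance at most two up to an additive error $O(n^{2-\eta})$, but not its exact value.

\begin{problem}
Can the pairs at distance at most two in a unit ball graph in $\RR^3$ be counted exactly in truly subquadratic time?
\end{problem}

\begin{thebibliography}{10}

\bibitem{bringmann}
Karl Bringmann, S\'andor Kisfaludi-Bak, Marvin K\"unnemann, Andr\'e Nusser, and Zahra Parsaeian.
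\newblock Towards sub-quadratic diameter computation in geometric intersection graphs.
\newblock In {\em Symposium on Computational Geometry (SoCG)}, 2022.

\bibitem{chan25}
Timothy~M. Chan, Hsien-Chih Chang, Jie Gao, S\'andor Kisfaludi-Bak, Hung Le, and Da~Wei Zheng.
\newblock Truly subquadratic time algorithms for diameter and related problems in graphs of bounded {VC}-dimension.
\newblock In {\em Symposium on Foundations of Computer Science (FOCS)}, 2025.

\bibitem{chan26}
Timothy~M. Chan, Hsien-Chih Chang, Jie Gao, S\'andor Kisfaludi-Bak, Hung Le, and Da~Wei Zheng.
\newblock Charting the diameter computation landscape of intersection graphs in 3{D} and above.
\newblock In {\em Symposium on Computational Geometry (SoCG)}, LIPIcs 367, article 29, 2026.

\bibitem{chazellematousek}
Bernard Chazelle and Ji\v{r}\'{\i} Matou\v{s}ek.
\newblock On linear-time deterministic algorithms for optimization problems in fixed dimension.
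\newblock {\em Journal of Algorithms}, 21(3):579--597, 1996.

\bibitem{chazellewelzl}
Bernard Chazelle and Emo Welzl.
\newblock Quasi-optimal range searching in spaces of finite {VC}-dimension.
\newblock {\em Discrete \& Computational Geometry}, 4:467--489, 1989.

\bibitem{hausslerwelzl}
David Haussler and Emo Welzl.
\newblock $\varepsilon$-nets and simplex range queries.
\newblock {\em Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem{matousekA}
Ji\v{r}\'{\i} Matou\v{s}ek.
\newblock Efficient partition trees.
\newblock {\em Discrete \& Computational Geometry}, 8:315--334, 1992.

\bibitem{matousekB}
Ji\v{r}\'{\i} Matou\v{s}ek.
\newblock Reporting points in halfspaces.
\newblock {\em Computational Geometry}, 2(3):169--186, 1992.

\bibitem{ramos}
Edgar~A. Ramos.
\newblock An optimal deterministic algorithm for computing the diameter of a three-dimensional point set.
\newblock {\em Discrete \& Computational Geometry}, 26:233--244, 2001.

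\bibitem{emst}
Euclidean minimum spanning trees in three dimensions in near-linear time.
\newblock Preprint, arXiv:2612.39536, 2026.

\end{thebibliography}

\end{document}
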